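\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\res{\operatornamewithlimits{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Negative index Jacobi forms and partial fractions]{On the decomposition of negative index meromorphic Jacobi forms by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Rolen, and Zwegers expressed every meromorphic Jacobi form of negative index in terms of Appell--Lerch sums, and its Fourier coefficients in terms of partial theta functions. In this paper, we give a simpler proof of both results, which uses nothing about these series except their convergence. Away from its poles, a form of negative index decays at both ends of the cylinder $\C/\Z$. Cauchy's method of partial fractions therefore applies, and the two series appear term by term as residues.
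\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{IntroS}

Jacobi forms, whose systematic theory is due to Eichler and Zagier \cite{EZ}, are functions of an elliptic variable $z\in\C$ and a modular variable $\tau$ in the upper half-plane. When such a form is holomorphic, its Fourier coefficients in $z$ are essentially modular forms. Poles in $z$ destroy this property. For positive index one finds mock modular forms and their relatives instead, by work of Zwegers \cite{ZwThesis}, Dabholkar, Murthy, and Zagier \cite{DMZ}, and Olivetto \cite{Ol}, among others.

Forms of negative index include the powers of the crank generating function, which occur in the rank--crank PDE of Atkin and Garvan \cite{AG} and in its generalizations \cite{CDG,ZwPDE}. Bringmann, Creutzig, and Rolen \cite{BCR} decomposed a family of negative index Kac--Wakimoto characters into Appell--Lerch sums and described their Fourier coefficients by partial theta functions. Bringmann, Rolen, and Zwegers \cite{BRZ} then did the same for all forms of negative index. Our purpose is to simplify the proof of their theorems.

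To state them, fix $\tau$ with $\operatorname{Im}(\tau)>0$ and put $\Lambda:=\Z\tau+\Z$ and $e(x):=e^{2\pi ix}$. For real $a$ we write $q^a:=e(a\tau)$, $\zeta^a:=e(az)$, and $w^a:=e(av)$. Let $M\in\frac12\N$, so that $M>0$, and let $\varepsilon\in\{0,1\}$. Throughout, $\phi$ is a meromorphic function on $\C$ obeying the elliptic transformation law of index $m=-M$, that is,
\begin{equation}\label{law}
\phi(v+n\tau+\mu)=(-1)^{2M\mu+n\varepsilon}q^{Mn^2}w^{2Mn}\phi(v)\qquad(n,\mu\in\Z).
\end{equation}
No modularity is assumed. The poles of $\phi$ form finitely many classes modulo $\Lambda$, and we write the principal part at a pole $u$ as the finite sum
\[
\sum_{j\geq1}\frac{D_{j,u}}{(2\pi i(v-u))^{j}}.
\]
Finally, set $\mathcal D_v:=\frac1{2\pi i}\frac{\partial}{\partial v}$, and define the Appell--Lerch sum
\begin{equation}\label{Fdef}
F_{M,\varepsilon}(z,v):=\sum_{n\in\Z}f_n(v),\qquad
f_n(v):=\zeta^Mw^{-M}\,\frac{(-1)^{n\varepsilon}q^{Mn(n+1)}w^{-2Mn}}{1-q^n\zeta w^{-1}}.
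\end{equation}
The main theorem of \cite{BRZ} is as follows.

\begin{theorem}[Bringmann--Rolen--Zwegers]\label{thm1}
Let $S$ be any set of representatives for the poles of $\phi$ modulo $\Lambda$. For every $z$ which is not a pole of $\phi$, we have
\[
\phi(z)=-\sum_{u\in S}\sum_{j\geq1}\frac{D_{j,u}}{(j-1)!}\,\mathcal D_v^{j-1}F_{M,\varepsilon}(z,v)\Big|_{v=u}.
\]
\end{theorem}

\begin{remark}
The statement in \cite{BRZ} is the case where $S$ is the set $s_{z_0,\tau}$ of poles in $P_{z_0}:=z_0+[0,1)\tau+[0,1)$ and no pole lies on $\partial P_{z_0}$.
\end{remark}

Their second theorem concerns Fourier coefficients. Let $\ell\in M+\Z=m+\Z$. If the horizontal line through $z_0$ contains no pole of $\phi$ (as is the case if $\partial P_{z_0}$ contains none), put
\[
h_{\ell,z_0}:=q^{\frac{\ell^2}{4M}}\int_{z_0}^{z_0+1}\phi(v)w^{-\ell}\,dv,
\]
with a straight path of integration. The relevant partial theta function is
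\begin{equation}\label{Tdef}
\vartheta^+_{\ell,\varepsilon,M}(v):=\sum_{n\geq0}t_n(v),\qquad
t_n(v):=(-1)^{n\varepsilon}q^{\frac{(2Mn-\ell)^2}{4M}}w^{2Mn-\ell}.
\end{equation}

\begin{theorem}[Bringmann--Rolen--Zwegers]\label{thm2}
For $\ell$ and $z_0$ as above, we have
\[
h_{\ell,z_0}=\sum_{u\in s_{z_0,\tau}}\sum_{j\geq1}\frac{D_{j,u}}{(j-1)!}\,\mathcal D_v^{j-1}\vartheta^+_{\ell,\varepsilon,M}(v)\Big|_{v=u}.
\]
\end{theorem}

As in \cite{BRZ}, both formulas apply to the Kac--Wakimoto characters, which are built from Jacobi's function
$\vartheta(z):=-iq^{\frac18}\zeta^{-\frac12}\prod_{n\geq1}(1-q^n)(1-\zeta q^{n-1})(1-\zeta^{-1}q^n)$.

\begin{corollary}\label{cor}
Let $\phi(z)=\vartheta(z+\frac12)^A/\vartheta(z)^B$ with integers $0\leq A<B$. Then Theorems \ref{thm1} and \ref{thm2} hold with $M=\frac{B-A}2$, $\varepsilon\equiv B\pmod 2$, $z_0=-\frac12-\frac\tau2$, and $S=s_{z_0,\tau}=\{0\}$, the inner sums running over $1\leq j\leq B$.
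\end{corollary}

The simplest earlier proof of Theorem \ref{thm1} known to us is the one in \cite{BRZ}, whose method is used again in \cite[Section 4]{BKMN}. It integrates $\phi(v)F_{M,\varepsilon}(z,v)$ around a period parallelogram. For this, one must know the Appell--Lerch sum in advance, prove its elliptic transformation law in $v$, and find its poles and its residue at $v=z$. One must also place the parallelogram around $z$ and afterwards remove this restriction. Theorem \ref{thm2} requires a further lemma, a difference equation for $\vartheta^+_{\ell,\varepsilon,M}$.

The proof below dispenses with both lemmas and with the choice of parallelogram. It shows that Theorem \ref{thm1} is just the statement that
\[
\text{the residues of}\quad \phi(v)\,\frac{\zeta^Mw^{-M}}{1-\zeta w^{-1}}\quad\text{on }\C/\Z\text{ add up to zero.}
\]
The kernel is now elementary, and the Appell--Lerch sum comes out of the calculation. In exchange we take a limit, but this needs no estimate beyond the one showing that \eqref{Fdef} converges. The same argument with the kernel $w^{-\ell}$ on half of the cylinder gives Theorem \ref{thm2}.

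The underlying method is Cauchy's, and we do not claim it as new. The partial fraction expansion of $1/\vartheta$ is classical \cite[p.~136]{TM}, and Chan \cite{Chan} used partial fractions to expand quotients of theta products in generalized Lambert series, extending identities of Watson and Jackson (see also \cite{CDG}). Moving the path of a Fourier integral across poles is the wall-crossing calculation of \cite{DMZ}. Moreover, functions satisfying \eqref{law} are doubly periodic functions of the third kind, whose decomposition into simple elements goes back to Appell \cite{Ap1} (see \cite{Elder}), who also studied them by means of the Mittag-Leffler theorem \cite{Ap2}. We have not consulted Appell's memoirs and claim no priority over them. Our point is that Cauchy's method gives both theorems of \cite{BRZ} directly, for poles of any order and position.

In Section \ref{PrelimS}, we record the standard facts on residues and convergence that we use. Section \ref{ProofS} contains the proofs.

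\section{Preliminaries}\label{PrelimS}

\subsection{Residues}
Let $g$ be meromorphic and one-periodic, and let $a<b$ be integers such that the horizontal lines through $z_0+a\tau$ and $z_0+b\tau$ contain no pole of $g$. The Residue Theorem for a rectangle of width one, whose vertical sides miss the poles and cancel each other, gives
\begin{equation}\label{strip}
\int_{z_0}^{z_0+1}\bigl(g(v+a\tau)-g(v+b\tau)\bigr)\,dv=2\pi i\sum_p\res_{v=p}g(v),
\end{equation}
where $p$ runs modulo $\Z$ through the poles between the two lines. Also, if $k$ is holomorphic at a pole $u$ of $\phi$, then Taylor's formula gives
\begin{equation}\label{taylor}
2\pi i\res_{v=u}\bigl[\phi(v)k(v)\bigr]=\sum_{j\geq1}\frac{D_{j,u}}{(j-1)!}\,\mathcal D_v^{j-1}k(v)\Big|_{v=u}.
\end{equation}

\subsection{Convergence of the two series}
Fix $z$ and $\ell$, and let $v$ range over a compact set. For large $|n|$ we have $|1-q^n\zeta w^{-1}|\geq\frac12$, since $|q^n|$ tends to $0$ or $\infty$. Hence there is a constant $C$ such that, uniformly in $v$,
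\begin{equation}\label{bound}
|f_n(v)|,\ |t_n(v)|\leq C^{|n|}|q|^{Mn^2}\qquad(|n|\text{ large}).
\end{equation}
As $M>0$, the series \eqref{Fdef} and \eqref{Tdef} converge absolutely and locally uniformly for $v\notin z+\Lambda$ and for $v\in\C$, respectively. At such points, residues of their products with $\phi$ may be taken termwise, being integrals over small circles.

\section{Proofs of the main results}\label{ProofS}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set
\[
g(v):=\phi(v)\,\frac{\zeta^Mw^{-M}}{1-\zeta w^{-1}}.
\]
By \eqref{law}, $g$ is one-periodic and
\begin{equation}\label{shift}
g(v-n\tau)=(-1)^{n\varepsilon}q^{Mn^2}w^{-2Mn}\phi(v)\,\frac{q^{Mn}\zeta^Mw^{-M}}{1-q^n\zeta w^{-1}}=\phi(v)f_n(v).
\end{equation}
Modulo $\Z$, the poles of $g$ lie among the distinct points $z$ and $u-n\tau$ ($u\in S$, $n\in\Z$). The residue at $z$ is $\frac1{2\pi i}\phi(z)$, and by \eqref{shift} the residue at $u-n\tau$ is that of $\phi f_n$ at $u$.

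Take any $z_0$ whose horizontal line contains no pole of $\phi$, and let $N\to\infty$ in \eqref{strip} with $(a,b)=(-N,N)$. The integrand is $\phi\cdot(f_N-f_{-N})$, which tends to $0$ uniformly by \eqref{bound}. Therefore
\[
-\phi(z)=2\pi i\sum_{u\in S}\sum_{n\in\Z}\res_{v=u}\bigl[\phi(v)f_n(v)\bigr]
=2\pi i\sum_{u\in S}\res_{v=u}\bigl[\phi(v)F_{M,\varepsilon}(z,v)\bigr],
\]
where we used that no pole of $\phi$ lies in $z+\Lambda$. By \eqref{taylor}, this is the claim.
\end{proof}

\begin{remark}
Summing \eqref{shift} over $n$ gives $\phi(v)F_{M,\varepsilon}(z,v)=\sum_{n\in\Z}g(v-n\tau)$. Thus the integrand of \cite{BRZ} is the periodization of $g$, which explains its double periodicity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
This time set $g(v):=q^{\frac{\ell^2}{4M}}w^{-\ell}\phi(v)$. By \eqref{law} and $\ell\in M+\Z$, the function $g$ is one-periodic, and for $n\geq0$
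\[
g(v+n\tau)=(-1)^{n\varepsilon}q^{\frac{\ell^2}{4M}-\ell n+Mn^2}w^{2Mn-\ell}\phi(v)=\phi(v)t_n(v).
\]
Modulo $\Z$, its poles above the horizontal line through $z_0$ are the distinct points $u+n\tau$ ($u\in s_{z_0,\tau}$, $n\geq0$). Let $N\to\infty$ in \eqref{strip} with $(a,b)=(0,N)$. The integrand $g-\phi t_N$ tends uniformly to $g$ by \eqref{bound}, so
\[
h_{\ell,z_0}=2\pi i\sum_{u\in s_{z_0,\tau}}\sum_{n\geq0}\res_{v=u}\bigl[\phi(v)t_n(v)\bigr]
=2\pi i\sum_{u\in s_{z_0,\tau}}\res_{v=u}\bigl[\phi(v)\vartheta^+_{\ell,\varepsilon,M}(v)\bigr].
\]
Again \eqref{taylor} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The product defining $\vartheta$ shows that its zeros are simple and form the lattice $\Lambda$, and that $\vartheta(v+n\tau+\mu)=(-1)^{n+\mu}q^{-n^2/2}w^{-n}\vartheta(v)$. Replacing $v$ by $v+\frac12$ removes the sign $(-1)^n$. Hence $\phi$ satisfies \eqref{law} with the stated $M$ and $\varepsilon$, and its poles are the points of $\Lambda$, each of order $B$. None lies on the horizontal line through $z_0$, and only $0$ lies in $P_{z_0}$.
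\end{proof}

\end{document}
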